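\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}

\title[Isoparametric foliation and the first two eigenvalues]{Isoparametric foliation and the first two eigenvalues of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tang and Yan proved that a closed minimal isoparametric hypersurface $M^n\subset S^{n+1}(1)$ has first eigenvalue $n$. We prove that its next eigenvalue is at least $2n$. For four principal curvatures it equals $2n$, and the eigenspace is spanned by the quadratic forms that vanish on a focal submanifold. We also determine the first eigenvalue of every isoparametric hypersurface, minimal or not, and of every focal submanifold of positive dimension.
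\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Let $M$ be a closed connected Riemannian manifold and $\Delta=-\operatorname{div}\nabla$ its Laplacian. We write $\lambda_1(M)$ for the least positive eigenvalue of $\Delta$, and we call the least eigenvalue greater than $\lambda_1(M)$ the \emph{second eigenvalue}. On a minimal submanifold of the unit sphere the coordinate functions are eigenfunctions with eigenvalue $\dim M$. For hypersurfaces this eigenvalue is expected to be the first.

\vspace{1mm}
\noindent\textbf{Yau conjecture (\cite{Yau}):} \emph{A closed embedded minimal hypersurface $M^n\subset S^{n+1}(1)$ has $\lambda_1(M)=n$.}
\vspace{1mm}

Choi and Wang \cite{CW} proved $\lambda_1\ge n/2$. After work of Muto--Ohnita--Urakawa \cite{MOU}, Kotani \cite{Kot} and Muto \cite{Mut}, Tang and Yan \cite{TY} proved the conjecture for isoparametric hypersurfaces, that is, those with constant principal curvatures. Recently Ge and Yang \cite{GY} gave a spinorial proof of this theorem. Chen \cite{Chen} extended it to embedded minimal hypersurfaces of constant scalar curvature, and showed that the coordinate functions span the first eigenspace. A proof of the general conjecture has been proposed in \cite{Zeng}.

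We stay within the isoparametric class and strengthen the theorem of Tang and Yan in two ways: we go beyond the first eigenvalue, and we drop minimality. Our first result is the following.

\begin{thm}\label{A}
Let $M^n\subset S^{n+1}(1)$ be a closed minimal isoparametric hypersurface. If $f\in C^\infty(M)$ is orthogonal to the constants and to the coordinate functions, then
$$\int_M|\nabla f|^2\ge 2n\int_M f^2 .$$
In particular, $n$ is the only eigenvalue of $M$ in the interval $(0,2n)$.
\end{thm}

We recall M\"unzner's structure theory (\cite{Mun}, \cite{CR}). The number $g$ of distinct principal curvatures is $1,2,3,4$ or $6$. Their multiplicities alternate between two values $m_1,m_2$, which agree if $g=3$ or $6$, and $n=\frac g2(m_1+m_2)$. There are two focal submanifolds $M_1,M_2$. They are minimal, and $M_i$ has codimension $m_i+1$. The rest of the sphere is foliated by the tubes $M(\theta)$ of radius $\theta\in(0,\pi/g)$ around $M_1$. These are the isoparametric hypersurfaces of the family, and exactly one of them is minimal.

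The constant $2n$ is attained when $g=2,3,4$. For $g\le2$ the spectrum is elementary, and for $g=3$ it was computed by Solomon \cite{Sol1}. The main case is $g=4$, which contains all the inhomogeneous examples. Let $I_i$ be the space of quadratic forms on $\R^{n+2}$ that vanish on $M_i$. Solomon \cite{Sol2} discovered that these forms are eigenfunctions of the minimal hypersurface with eigenvalue $2n$. Whether $2n$ is the second eigenvalue is raised in the discussion of Problem~2 in \cite{Ge}. The low spectrum of two homogeneous examples was computed by Ball, Madnick and Semmelmann \cite{BMS}. We settle the question for all multiplicities.

\begin{thm}\label{B}
Let $M^n\subset S^{n+1}(1)$ be a closed minimal isoparametric hypersurface with $g=4$. Its second eigenvalue is $2n$, and restriction to $M$ is an isomorphism from $I_1\oplus I_2$ onto the corresponding eigenspace.
\end{thm}

For the non-minimal hypersurfaces of a family with $g\ge2$, Provenzano and Savo \cite{PS} proved $\lambda_1<n$. We find the exact value. Let $H$ be the normalized mean curvature and $S$ the squared length of the second fundamental form, and put
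\begin{equation}\label{Lambda}
\Lambda=\frac12\Big(n+S-\sqrt{(S-n)^2+4n^2H^2}\Big).
\end{equation}
On the minimal hypersurface $S=(g-1)n$, so that $\Lambda=n$.

\begin{thm}\label{C}
Let $M=M(\theta)$ be any closed isoparametric hypersurface in $S^{n+1}(1)$ with $g\ge2$. If $g\ne4$, then $\lambda_1(M)=\Lambda$. If $g=4$, then
$$\lambda_1(M)=\min\Big\{\Lambda,\ \frac{4m_1}{\sin^22\theta},\ \frac{4m_2}{\cos^22\theta}\Big\}.$$
\end{thm}

Letting the tubes collapse, we obtain the first eigenvalues of the focal submanifolds.

\begin{thm}\label{D}
If $g=2,3$ or $6$, then $\lambda_1(M_i)=\dim M_i$ for $i=1,2$. If $g=4$, then
$$\lambda_1(M_1)=\min\{\dim M_1,\,4m_2\},\qquad \lambda_1(M_2)=\min\{\dim M_2,\,4m_1\}.$$
In this case $\lambda_1(M_i)=\dim M_i$ if and only if $\dim M_i\ge\frac23n$, and the coordinate functions span the first eigenspace if $\dim M_i>\frac23n$.
\end{thm}

\begin{rem}
Tang and Yan \cite{TY} obtained these values for $g\le3$, and for $g=4$ when $\dim M_i\ge\frac23n+1$. They also treated $M_2$ for the multiplicities $(1,k)$, and observed that Solomon's eigenfunctions give the upper bound $4m_1$. Tang, Xie and Yan \cite{TXY} settled two more cases with $g=4$, and one of the four focal submanifolds with $g=6$. The other three were left open there. Further estimates for $g=4$ are due to Qian and Tang \cite{QT}.
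\end{rem}

\begin{rem}
For $g=4$ our lower bounds use no classification. It is needed only to show that $I_1$ or $I_2$ is nonzero. For $g=3,6$ we use homogeneity and a theorem of Ma and Ohnita.
\end{rem}

The proofs write the Laplacians of all the $M(\theta)$ as combinations of $g$ fixed operators, the Laplacians along the curvature spheres, which a dihedral group permutes. Estimates along curvature spheres also appear, for spinors, in \cite{GY}. From \cite{Mut} and \cite{TY} we take the idea of comparing $M$ with the ambient sphere. That comparison is not sharp, so we apply it only on the complement of a finite-dimensional space of quadratic functions. On that space we compute exactly.

The theorem of Tang and Yan and Theorem \ref{A} are the cases $k=1,2$ of a question that we leave open.

\vspace{1mm}
\noindent\textbf{Problem:} \emph{Let $M^n$ be a closed minimal isoparametric hypersurface, and let $f$ be orthogonal on $M$ to all polynomials of degree less than $k$. Is $\int_M|\nabla f|^2\ge kn\int_Mf^2$?}

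\section{\textbf{The second eigenvalue of the minimal isoparametric hypersurface}}

\subsection{Laplacians along the curvature spheres}

Fix a family with $g\ge2$. We begin by putting the standard facts (\cite{Mun}, \cite[Chapter 3]{CR}) in a convenient form.

Let $X$ be the unit normal bundle of $M_1$. A point of $X$ is an orthonormal pair $(e_1,e_2)$ with $e_1\in M_1$, which we regard as a linear isometry $e:\R^2\to\R^{n+2}$. For $y\in\R^2$ define $x_y:X\to\R^{n+2}$ by $x_y(e)=e(y)$. Put $y(\theta)=(\cos\theta,\sin\theta)$ and $x_\theta=x_{y(\theta)}$. For $0<\theta<\pi/g$ the map $x_\theta$ is a diffeomorphism onto $M(\theta)$. The Cartan--M\"unzner polynomial $F$ is homogeneous of degree $g$ and satisfies $F(x_\theta)=\cos g\theta$ for all $\theta$. Its level sets $1$ and $-1$ in the sphere are $M_1$ and $M_2$.

For $j=0,\dots,g-1$ set
$$\theta_j=\theta-\frac{j\pi}g,\quad c_j(\theta)=\frac1{\sin^2\theta_j},\quad p_j=y\Big(\frac{j\pi}g\Big),\quad q_j=y\Big(\frac{j\pi}g+\frac\pi2\Big).$$
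Let $n_j=m_1$ for even $j$ and $n_j=m_2$ for odd $j$. The principal curvatures of $M(\theta)$ are $\cot\theta_j$, with multiplicities $n_j$. The corresponding distributions $D_j\subset TX$ and their images $E_j\subset\R^{n+2}$ do not depend on $\theta$, and $\R^{n+2}$ is the orthogonal sum of $e(\R^2)$ and the $E_j$. On a leaf of $D_j$ the map $x_{p_j}$ is constant, and $x_{q_j}$ is a diffeomorphism onto the unit sphere of the fixed subspace $\R x_{q_j}\oplus E_j$. In particular,
\begin{equation}\label{dx}
dx_y=\langle y,q_j\rangle\,dx_{q_j},\qquad dx_\theta=\sin\theta_j\,dx_{q_j}\qquad\text{on }D_j .
\end{equation}

Give $X$ the metric $|de_1|^2+|de_2|^2$. Then the $D_j$ are orthogonal and their leaves are unit spheres. Write $(\,\cdot\,,\cdot\,)$ and $\|\cdot\|$ for the product and norm of $L^2(X)$, and let $L_j$ be the nonnegative Laplacian along the leaves of $D_j$. By \eqref{dx} the focal map $x_{p_j}$ has constant Jacobian. Integration over its fibres shows that $L_j$ is symmetric, with
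$$\E_j(\varphi):=(L_j\varphi,\varphi)=\int_X\big|d\varphi|_{D_j}\big|^2 .$$

Put $\sigma=\sin\frac{g\theta}2$ and $\kappa=\cos\frac{g\theta}2$. By \eqref{dx}, the volume element of $M(\theta)$ is a fixed multiple of $\sigma^{m_1}\kappa^{m_2}dX$, and the Laplacian of $M(\theta)$ is
\begin{equation}\label{Lap}
\Delta_\theta=\sum_jc_j(\theta)L_j .
\end{equation}
A star denotes the value at the minimal hypersurface, which has the largest volume. Thus $\sigma_*^2=m_1/(m_1+m_2)$. For an operator $P$ and a subspace $U\subset C^\infty(X)$, not necessarily invariant, ``$P\ge\lambda$ on $U$'' means that $(P\varphi,\varphi)\ge\lambda\|\varphi\|^2$ for all $\varphi\in U$.

Let $r_j$ be the reflection of $\R^2$ that fixes $p_j$, and let $W$ be the dihedral group generated by the $r_j$. The antipode of $e$ in its $D_j$-leaf is $e\circ r_j$. Hence $W$ acts isometrically on $X$, and on functions by $(w\varphi)(e)=\varphi(e\circ w)$. Since $D_j=\ker dx_{p_j}$,
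\begin{equation}\label{W}
wL_jw^{-1}=L_{w(j)},\qquad\text{where } wp_j=\pm p_{w(j)} .
\end{equation}

Let $V_k$ be the span of all functions $P\circ x_\theta$, where $\theta\in\R$ and $P$ is a polynomial of degree at most $k$. It is $W$-invariant. The space $V_1$ is spanned by the constants and the components of the maps $x_y$. Since $L_jx_y=n_j\langle y,q_j\rangle x_{q_j}$, it is invariant under each $L_j$, and
\begin{equation}\label{K}
\Delta_\theta x_y=x_{K_\theta y},\qquad K_\theta=\sum_jn_jc_j(\theta)\,q_jq_j^{T}.
\end{equation}
In the basis $y(\theta),y'(\theta)$ we have $q_j=(\sin\theta_j,\cos\theta_j)$, so $K_\theta$ has the matrix $\left(\begin{smallmatrix}n&nH\\ nH&S\end{smallmatrix}\right)$. It is positive definite because $g\ge2$, and its smaller eigenvalue is $\Lambda$. Therefore $0<\Lambda\le n$, and $\Lambda$ is the least positive eigenvalue of $\Delta_\theta$ on $V_1$.

On the minimal hypersurface, $V_1$ is spanned by the constants, the coordinate functions and the components of the unit normal. Their eigenvalues are $0$, $n$ and $(g-1)n$. So for $g\ge3$, Theorem \ref{A} amounts to
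\begin{equation}\label{goal}
\Delta_*\ge2n\quad\text{on }V_1^\perp .
\end{equation}

Next we describe $V_2$. For a traceless symmetric bilinear form $Q$ on $\R^{n+2}$, let $Q[y,z]$ denote the function $Q(x_y,x_z)$ on $X$, and put
\begin{gather*}
s=Q(e_1,e_1)+Q(e_2,e_2),\qquad u=Q(e_1,e_1)-Q(e_2,e_2),\\
v=2Q(e_1,e_2),\qquad \tau_j=\tr (Q|_{E_j}).
\end{gather*}
Then
\begin{equation}\label{suv}
2Q(x_\theta,x_\theta)=s+u\cos2\theta+v\sin2\theta,\qquad \sum_j\tau_j=-s .
\end{equation}
Thus $V_2$ is spanned by $V_1$ and the functions $s,u,v$ of all such $Q$. The formulas for the Laplacian of linear and quadratic functions on a unit sphere give
\begin{equation}\label{LQ}
\begin{gathered}
L_jQ[p_j,p_j]=0,\qquad L_jQ[p_j,q_j]=n_jQ[p_j,q_j],\\
L_jQ[q_j,q_j]=2n_jQ[q_j,q_j]-2\tau_j .
\end{gathered}
\end{equation}

The traces $\tau_j$ are controlled by the Euclidean Hessian of $F$. Let $F_0(y)=\operatorname{Re}(y_1+\sqrt{-1}\,y_2)^g$. The gradient of $F$ at $x_y$ lies in $e(\R^2)$, so $\nabla F(x_y)=x_{\nabla F_0(y)}$. Differentiate this identity in $y$, and then along $D_j$ using \eqref{dx}. We find that $\Hess F(x_y)$ acts as $\Hess F_0(y)$ on $e(\R^2)$, and as the scalar $\langle\nabla F_0(y),q_j\rangle/\langle y,q_j\rangle$ on $E_j$. Consequently
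\begin{equation}\label{Hess}
\begin{split}
\tr\big(Q\Hess F(x_\theta)\big)={}&g(g-1)\big(u\cos(g-2)\theta-v\sin(g-2)\theta\big)\\
&-g\sum_j(-1)^j\,\frac{\sin(g-1)\theta_j}{\sin\theta_j}\,\tau_j .
\end{split}
\end{equation}
By continuity this holds for all $\theta$.

On $V_2^\perp$ we use a weighted form of the comparison in \cite{Mut} and \cite{TY}. The weight makes it work for multiplicity one as well. A bar denotes the mean over $(0,\pi/g)$ with respect to $\sigma^{m_1+1}\kappa^{m_2+1}d\theta$.

\begin{lem}\label{comp}
On $V_2^\perp$ we have $\ \sum_j\overline{c_j}\,L_j\ge3(n+3)-\frac{g^2}4\,\overline{\cot^2g\theta}$.
\end{lem}

\begin{proof}
Identify $S^{n+1}(1)\setminus(M_1\cup M_2)$ with $(0,\pi/g)\times X$. Let $\varphi\in V_2^\perp$ and $h=\sqrt{\sin g\theta}$. For $\varepsilon>0$ the function $\max(h-\varepsilon,0)\,\varphi$ is Lipschitz on the sphere and orthogonal to all polynomials of degree at most two. So its Dirichlet integral is at least $3(n+3)$ times its squared norm. Since $m_1,m_2\ge1$, the functions $h'^2$ and $h^2c_j$ are integrable against $\sigma^{m_1}\kappa^{m_2}d\theta$. Letting $\varepsilon\to0$, dominated convergence gives
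$$\int_0^{\pi/g}\Big(h'^2\|\varphi\|^2+h^2\sum_jc_j\E_j(\varphi)-3(n+3)h^2\|\varphi\|^2\Big)\sigma^{m_1}\kappa^{m_2}d\theta\ge0 .$$
Now use $h^2=2\sigma\kappa$ and $h'/h=\frac g2\cot g\theta$.
\end{proof}

\subsection{Four principal curvatures}

Let $g=4$ and $\ell=m_1+m_2=n/2$. Now $\sigma=\sin2\theta$ and $\kappa=\cos2\theta$. Put
$$G_t=(1+t)L_0+(1-t)L_2,\qquad G'_t=(1+t)L_1+(1-t)L_3 .$$
Then \eqref{Lap} becomes
\begin{equation}\label{Lap4}
\Delta_\theta=\frac2{\sigma^2}\,G_\kappa+\frac2{\kappa^2}\,G'_\sigma .
\end{equation}

\begin{lem}\label{convex}
Suppose that $aG_t+bG'_{t'}\ge\lambda$ on a $W$-invariant subspace $U$, where $t,t'\ge0$. Then the same inequality holds with $(t,t')$ replaced by any point of $[-t,t]\times[-t',t']$.
\end{lem}

\begin{proof}
By \eqref{W}, conjugation by $r_1$ exchanges $L_0,L_2$ and fixes $L_1,L_3$. Conjugation by $r_0$ exchanges $L_1,L_3$ and fixes $L_0,L_2$. So the inequality holds at the four corners of the rectangle, and it is affine in $(t,t')$.
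\end{proof}

The next lemma records Solomon's eigenfunctions \cite{Sol2} in our notation, together with the known facts about their existence.

\begin{lem}\label{sol}
\emph{(i)} If $0\neq Q\in I_1$, then $s=u=0$, $v\ne0$, and
$$L_0v=L_2v=m_1v,\qquad L_1v=L_3v=0,\qquad \Delta_\theta v=4m_1\sigma^{-2}v.$$
If $0\ne Q\in I_2$, then $s=v=0$, $u\ne0$, and
$$L_1u=L_3u=m_2u,\qquad L_0u=L_2u=0,\qquad \Delta_\theta u=4m_2\kappa^{-2}u.$$

\emph{(ii)} At least one of $I_1,I_2$ is nonzero. If $m_2>2m_1$ then $I_1\ne0$, and if $m_1>2m_2$ then $I_2\ne0$.
\end{lem}

\begin{proof}
(i) We use only the first formula of \eqref{suv} and the first two of \eqref{LQ}, which do not require $\tr Q=0$. Let $Q\in I_1$. Both $e_1$ and $e_2$ lie in $M_1$, so $s=u=0$. Then $v\ne0$, because the images of the $x_\theta$ cover the sphere. Moreover
$$\tfrac12v=Q[p_0,q_0]=-Q[p_2,q_2]=Q[p_1,p_1]=-Q[p_3,p_3],$$
which gives the formulas. The case of $I_2$ is symmetric.

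(ii) By \cite{CCJ}, \cite{Imm} and \cite{Chi}, the family is either of OT-FKM type \cite{FKM} or one of two homogeneous families, in $\bigwedge^2\R^5$ and $\bigwedge^2\C^5$. In the first case the quadratic forms of the Clifford system vanish on a focal submanifold. In the second case one focal submanifold consists of the unit decomposable bivectors, on which the Pl\"ucker quadrics vanish. If $m_2>2m_1$, the family is of OT-FKM type, and the Clifford system can be chosen so that its forms vanish on the focal submanifold of higher dimension \cite{Imm}. This is $M_1$. The last assertion is symmetric.
\end{proof}

\noindent\textbf{Theorem \ref{B}.} \emph{For $g=4$ the second eigenvalue of the minimal hypersurface is $2n$, and its eigenspace is $I_1\oplus I_2$.}

\begin{proof}
We treat $V_2^\perp$ and $V_2$ separately.

\emph{Step 1: the space $V_2^\perp$.} With respect to $\sigma^a\kappa^bd\theta$, the mean of $\sigma^{-2}$ is $(a+b)/(a-1)$ if $a>1$, and the mean of $\kappa^{-2}$ is $(a+b)/(b-1)$ if $b>1$. Hence $\overline{\sigma^{-2}}=(\ell+2)/m_1$ and $\overline{\kappa^{-2}}=(\ell+2)/m_2$. Averaging \eqref{Lap4} gives
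$$\sum_j\overline{c_j}L_j=\frac{2(\ell+2)}{m_1}\,G_t+\frac{2(\ell+2)}{m_2}\,G'_{t'} .$$
Here $t$ is the mean of $\kappa$ with respect to $\sigma^{m_1-1}\kappa^{m_2+1}d\theta$, and $t'$ is defined symmetrically. For this measure the mean of $\kappa^{-2}$ is $\ell/m_2=\kappa_*^{-2}$. Jensen's inequality therefore gives $t\ge\kappa_*$. Likewise $t'\ge\sigma_*$.

By Lemma \ref{convex} we may replace $(t,t')$ by $(\kappa_*,\sigma_*)$ in Lemma \ref{comp}. The operator then becomes $\frac{\ell+2}\ell\Delta_*$. Since $4\cot^24\theta=\sigma^{-2}+\kappa^{-2}-4$, we obtain
\begin{equation}\label{high}
\Delta_*\ge\frac{\ell(6\ell+13)}{\ell+2}-\ell\Big(\frac1{m_1}+\frac1{m_2}\Big)>6\ell-2\ell=2n\qquad\text{on }V_2^\perp .
\end{equation}

\emph{Step 2: the action of $L_j$ on $V_2$.} Define an operator $T$ on symmetric bilinear forms by
$$8\,(TQ)(x,x)=\tr\big(Q\Hess F(x)\big).$$
It is a contraction with the totally symmetric tensor of $F$, so it is self-adjoint. The Euclidean Laplacian of $F$ is a multiple of $|x|^2$, so the identity is an eigenvector of $T$. Hence the traceless forms have a basis of eigenvectors.

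Let $Q$ be traceless with $TQ=\gamma Q$. By \eqref{suv} and \eqref{Hess}, for all $\theta$,
\begin{align*}
\gamma(s+u\cos2\theta+v\sin2\theta)={}&3u\cos2\theta-3v\sin2\theta-(\tau_0-\tau_1+\tau_2-\tau_3)\\
&-2(\tau_0-\tau_2)\cos2\theta+2(\tau_1-\tau_3)\sin2\theta .
\end{align*}
Comparing coefficients and using $\sum\tau_j=-s$, we get
$$4\tau_{0},\,4\tau_2=-(1+\gamma)s\pm(3-\gamma)u,\qquad 4\tau_{1},\,4\tau_3=-(1-\gamma)s\pm(3+\gamma)v .$$
Put
$$A=m_1+\tfrac{1+\gamma}2,\quad B=m_1+\tfrac{3-\gamma}2,\quad C=m_2+\tfrac{1-\gamma}2,\quad D=m_2+\tfrac{3+\gamma}2 .$$
Then \eqref{LQ} reads
\begin{equation}\label{table}
\begin{aligned}
L_0s&=-L_0u=As-Bu,& L_2s&=L_2u=As+Bu,& L_0v&=L_2v=m_1v,\\
L_1s&=-L_1v=Cs-Dv,& L_3s&=L_3v=Cs+Dv,& L_1u&=L_3u=m_2u .
\end{aligned}
\end{equation}
So $U_Q=\operatorname{span}\{s,u,v\}$ is invariant under every $L_j$. The space $V_2$ is the sum of $V_1$ and the $U_Q$. It is therefore invariant under $\Delta_*$, and so is $V_2^\perp$. Each eigenspace of $\Delta_*$ in $V_2$ is the sum of its intersections with $V_1$ and with the $U_Q$.

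\emph{Step 3: a sum of squares.} Let $N=\frac14(\Delta_*-2n)$. We have $m_1/\sigma_*^2=m_2/\kappa_*^2=\ell$ and $A+C=\ell+1$. So \eqref{Lap4} and \eqref{table} give
\begin{gather*}
Ns=\Big(1+\frac{A\kappa_*^2}{\sigma_*^2}+\frac{C\sigma_*^2}{\kappa_*^2}\Big)s-\frac{B\kappa_*}{\sigma_*^2}\,u-\frac{D\sigma_*}{\kappa_*^2}\,v,\\
Nu=\frac{Bu-A\kappa_*s}{\sigma_*^2},\qquad Nv=\frac{Dv-C\sigma_*s}{\kappa_*^2}.
\end{gather*}
The reflection $r_0$ fixes $s,u$ and reverses $v$, while $r_1$ fixes $s,v$ and reverses $u$. Hence $s,u,v$ are mutually orthogonal. Since $L_0(s+u)=0=L_1(s+v)$, we have $\E_0(s)=\E_0(u)$ and $\E_1(s)=\E_1(v)$. That is,
$$\alpha:=A\|s\|^2=B\|u\|^2\ge0,\qquad \beta:=C\|s\|^2=D\|v\|^2\ge0 .$$
For $\varphi=as+bu+cv$ it follows that
\begin{equation}\label{sos}
(N\varphi,\varphi)=a^2\|s\|^2+\frac\alpha{\sigma_*^2}(b-\kappa_*a)^2+\frac\beta{\kappa_*^2}(c-\sigma_*a)^2\ge0 .
\end{equation}
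By \eqref{high} and \eqref{sos}, every eigenfunction with eigenvalue less than $2n$ lies in $V_1$. This proves \eqref{goal}.

\emph{Step 4: the eigenspace.} The eigenvalue $2n$ occurs neither in $V_1$ nor in $V_2^\perp$. So it suffices to find the kernel of $N$ in each $U_Q$.

Suppose that $s\ne0$ and $N\varphi=0$. Then $a=0$ and $\alpha b=\beta c=0$. If $\alpha=0$, then $A=0$, hence $B=2m_1+2$ and $u=0$. Thus $bu=0$ in any case. Similarly $cv=0$, and so $\varphi=0$.

Suppose that $s=0$. Then $Bu=Dv=0$. As $B+D=\ell+3$, either $u=0$ or $v=0$. By \eqref{suv}, $Q$ then lies in $I_1$ or in $I_2$, and its restriction to $M$ spans $U_Q$.

Conversely, by Lemma \ref{sol}(i), $I_1$ and $I_2$ inject into the eigenspace of $2n$. Their images are orthogonal, since $r_0$ acts on them with opposite signs. By Lemma \ref{sol}(ii) the eigenspace is nonzero.
\end{proof}

\subsection{Three or six principal curvatures}

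Let $g=3$ or $6$. Write $m=m_1=m_2$, so that $n=gm$ and $\theta_*=\pi/2g$. If $g=6$, then $m=1$ or $2$ by a theorem of Abresch (see \cite{CR}). All these families are homogeneous, by Cartan for $g=3$ and by \cite{DN}, \cite{Miy} for $g=6$. So the following result applies. It is the spectral form of the Hamiltonian stability of their Gauss images.

\vspace{1mm}
\noindent\textbf{Theorem (Ma and Ohnita \cite{MO1}, \cite{MO2})} \emph{Let $M^n$ be a homogeneous isoparametric hypersurface with $g=3$ or $6$ and unit normal $\xi$. Its Gauss image $\{x\wedge\xi(x):x\in M\}$, with the metric induced from $\bigwedge^2\R^{n+2}$, has first eigenvalue $n$.}
\vspace{1mm}

The map $e\mapsto e_1\wedge e_2$ is a Riemannian covering of the Gauss image by $X$. Its fibres are the orbits of the rotation subgroup of $W$. Hence
\begin{equation}\label{MO}
\sum_j\E_j(\varphi)\ge n\|\varphi\|^2\quad\text{for every $W$-invariant $\varphi$ of mean zero.}
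\end{equation}
We shall also use the identities
$$\sum_{j=0}^{k-1}\cot\Big(t-\frac{j\pi}k\Big)=k\cot kt,\qquad \sum_{j=0}^{k-1}\csc^2\Big(t-\frac{j\pi}k\Big)=k^2\csc^2kt .$$
For $g=6$ the element $-1\in W$ commutes with every $L_j$. We call a function \emph{even} or \emph{odd} according to its behaviour under this element.

\begin{lem}\label{split}
For $g=3,6$ and every $\theta\in(0,\pi/g)$, we have $\Delta_\theta\ge\Lambda$ on the functions of mean zero. For $g=6$, we have $\Delta_*\ge2n$ on the even functions of mean zero.
\end{lem}

\begin{proof}
Let $\varphi$ have mean zero, let $\varphi_W$ be its average over $W$, and put $\varphi_j^\pm=\frac12(\varphi\pm r_j\varphi)$. The reflection $r_j$ commutes with $L_j$, and $\varphi_j^-$ has mean zero on each leaf of $D_j$. Therefore
\begin{equation}\label{pm}
\E_j(\varphi)=\E_j(\varphi_j^+)+\E_j(\varphi_j^-)\ge\E_j(\varphi_j^+)+m\|\varphi_j^-\|^2 .
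\end{equation}

Each $W$-orbit $O$ of indices has three elements, and $\sum_{j\in O}\sin^2\theta_j=\frac32$. Fix $i\in O$. The function $\varphi_W$ is the average over $w\in W$ of $(w\varphi)_i^+=w(\varphi^+_{j})$, where $j=w^{-1}(i)$. By \eqref{W}, the triangle inequality and the Cauchy--Schwarz inequality,
$$\E_i(\varphi_W)\le\Big(\frac13\sum_{j\in O}\E_j(\varphi_j^+)^{1/2}\Big)^2\le\frac16\sum_{j\in O}c_j\E_j(\varphi_j^+).$$
Summing over all $i$ gives $\sum_jc_j\E_j(\varphi_j^+)\ge2\sum_i\E_i(\varphi_W)$. With \eqref{MO} and \eqref{pm} we arrive at
\begin{equation}\label{R}
(\Delta_\theta\varphi,\varphi)\ge2n\|\varphi_W\|^2+(R_\theta\varphi,\varphi),\qquad R_\theta=\frac m2\sum_jc_j(\theta)(1-r_j).
\end{equation}

Operators of this shape are familiar from spin chains with inverse-square exchange \cite{Pol}. As $R_\theta$ lies in the group algebra of $W$, it suffices to bound it in each nontrivial irreducible representation.

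(a) A nontrivial character equals $-1$ on $r_j$ for all $j$ in some orbit $O$. There $R_\theta\ge m\sum_{j\in O}c_j=9m\csc^23\theta_i$, where $i\in O$. This exceeds $n$, and it equals $3n$ if $g=6$ and $\theta=\theta_*$.

(b) In the standard representation $\R^2$ we have $R_\theta=K_\theta\ge\Lambda$.

(c) For $g=6$ there is one more representation, in which $r_j$ is the reflection fixing $y(j\pi/3)$. Here $r_j$ and $r_{j+3}$ act alike, and $c_j+c_{j+3}=4\csc^22\theta_j$. With $z=\cot6\theta$, the matrix of $R_\theta$ in the basis $y(2\theta),y'(2\theta)$ is
$$4m\begin{pmatrix}3&3z\\3z&6+9z^2\end{pmatrix}=8m\,\mathrm{Id}+4m\begin{pmatrix}1&3z\\3z&4+9z^2\end{pmatrix}.$$
So $R_\theta\ge8m>n$. At $\theta_*$ we have $z=0$ and $R_*\ge12m=2n$.

Since $\Lambda\le n$, the first assertion follows from \eqref{R}. The second follows because the standard representation does not occur among the even functions.
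\end{proof}

For $(g,m)=(6,1)$, Lemma \ref{comp} is too weak for the odd functions, and we use the group action instead.

\begin{lem}\label{61}
If $(g,m)=(6,1)$, then $\Delta_*\ge12$ on the odd functions in $V_1^\perp$.
\end{lem}

\begin{proof}
By \cite{DN}, the family comes from the isotropy representation of $G_2/SO(4)$. Let $\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition of the split real form of $\mathfrak g_2$. Then $\R^8=\mathfrak p$, and $\mathfrak k$ is the Lie algebra of $\mathcal K=SU(2)\times SU(2)$, which acts on $\mathfrak p\otimes\C$ as on $\operatorname{Sym}^3\C^2\otimes\C^2$. Fix $e\in X$. Then $X=\mathcal K/\Gamma$ with $\Gamma$ finite, and $e(\R^2)$ is a Cartan subalgebra.

We first express the $L_j$ in terms of $\mathfrak k$. The vector $e(p_j)$ spans the kernel of a root, and these roots are alternately long and short. Let $\mathfrak s_j\cong\mathfrak{sl}_2(\R)$ be the subalgebra of this root, and let $Y_j\in\mathfrak s_j\cap\mathfrak k$ rotate $\mathfrak s_j\cap\mathfrak p$ with unit speed. The curve $\exp(tY_j)e$ is the leaf of $D_j$, parametrized by arc length. Thus $L_j=-Y_j^2$ as a left-invariant operator, and $\exp(2\pi Y_j)\in\Gamma$. The $Y_j$ are orthogonal for the Killing form.

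The algebras $\mathfrak s_j$ and $\mathfrak s_{j+3}$ commute. So $Y_j,Y_{j+3}$ span a maximal abelian subalgebra $\mathfrak t$ of $\mathfrak k$. The space $\sqrt{-1}\,\mathfrak t$ has a basis $A,B$, one element from each simple factor, with eigenvalues $\pm\frac12$ on $\C^2$. Let $\zeta,\eta$ be the dual basis. The $\mathfrak t$-roots occurring in $\mathfrak p\otimes\C$ are the long roots $\frac12(\pm3\zeta\pm\eta)$ and the short roots $\frac12(\pm\zeta\pm\eta)$. The complexifications of $\mathfrak s_j,\mathfrak s_{j+3}$ belong to an orthogonal pair of these roots, with the same lengths as before. After changing the signs of $A$ and $B$ if necessary, this pair is $\frac12(3\zeta+\eta)$, $\frac12(\zeta-\eta)$. Up to factors $\pm\sqrt{-1}$, the two $Y$'s form the basis dual to this pair. So they are
$$\tfrac12(A+B)\ \text{ for the long root},\qquad \tfrac12(A-3B)\ \text{ for the short root}.$$

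The three pairs $\{j,j+3\}$ give orthogonal triples $A_1,A_2,A_3$ and $B_1,B_2,B_3$. We number them so that the coefficients $c_j^*$ of the long and the short root are, for $k=1,2,3$ in turn,
$$(8+4\sqrt3,\ 8-4\sqrt3),\qquad(8-4\sqrt3,\ 8+4\sqrt3),\qquad(2,2).$$
The long roots form a closed subsystem, so the $A_k+B_k$ span a complex subalgebra. Hence the two triples have the same orientation. Replacing $(A_3,B_3)$ by its negative if necessary, both satisfy the usual angular momentum relations. Expanding \eqref{Lap} gives
\begin{equation}\label{AB}
\begin{split}
\Delta_*={}&4\sum_kB_k^2+4\big(A_1+(\sqrt3-1)B_1\big)^2\\
&+4\big(A_2-(\sqrt3+1)B_2\big)^2+(A_3-B_3)^2 .
\end{split}
\end{equation}

By the Peter--Weyl theorem, we must bound \eqref{AB} on the $\Gamma$-fixed vectors of the representation with spins $(a,b)$. Such vectors are fixed by the three half-turns $\exp(\pi\sqrt{-1}(A_k+B_k))$. The nontrivial central element of either factor acts on $\R^8$ as $-1$, so for odd functions $a,b\in\frac12+\mathbb Z$. If $b\ge\frac32$, then $\Delta_*\ge4b(b+1)\ge15$. From now on let $b=\frac12$.

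In the representations of spin $0,1,2$ of the diagonal subalgebra, the vectors fixed by the three half-turns form spaces of dimension $1,0,2$. For $a=\frac12$ a fixed vector is therefore annihilated by every $A_k+B_k$. On it $\frac14(A_k-3B_k)^2=4B_k^2=1$, so $\Delta_*=18$. For $a=\frac32$ the fixed space has dimension at most two. This isotypic component is thus exhausted by the components of the position vector and of the unit normal, and it lies in $V_1\otimes\C$.

Let $a\ge\frac52$. With the usual ladder operators, \eqref{AB} becomes
\begin{align*}
\Delta_*={}&\tfrac{45}4+4a(a+1)-3A_3^2-2A_3B_3\\
&-4(A_+B_-+A_-B_+)+4\sqrt3\,(A_+B_++A_-B_-).
\end{align*}
The fixed vectors lie in the span of the unit weight vectors with $A_3=\mu$, $B_3=\epsilon$ and $\mu+\epsilon$ even. There is one such vector for each $\mu=-a,\dots,a$, and $\Delta_*$ is tridiagonal on their span. Put $z=a(a+1)-\mu^2$. Row $\mu$ has diagonal entry $11+4z+(\mu-\epsilon)^2$. Its off-diagonal entries have moduli $4\sqrt{z\pm\mu}$ and $4\sqrt3\sqrt{z\mp\mu}$, for one choice of sign, and their sum is at most $8\sqrt{2z}$. By Gershgorin's theorem, $\Delta_*$ is bounded below by the minimum over $\mu$ of
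$$3+4(\sqrt z-\sqrt2)^2+(\mu-\epsilon)^2 .$$
The integer $\mu-\epsilon$ is odd. If $|\mu-\epsilon|\ge3$, this quantity is at least $12$. Otherwise $|\mu|\le\frac32$. For $a\ge\frac72$ we then have $z\ge\frac{27}2$, and the quantity again exceeds $12$.

For $a=\frac52$ the diagonal of $\Delta_*-12$ is $(18,26,34,34,26,18)$, and the squared moduli of the off-diagonal entries are $(80,384,144,384,80)$. We may delete the middle entry at the cost of lowering both adjacent diagonal entries by $12$. This leaves two $3\times3$ blocks with diagonal $18,26,22$. They are positive definite because $26>\frac{80}{18}+\frac{384}{22}$.
\end{proof}

\noindent\textbf{Theorem \ref{A}.} \emph{On a closed minimal isoparametric hypersurface, $\Delta\ge2n$ on the functions orthogonal to the constants and the coordinate functions.}

\begin{proof}
For $g=1$ the second eigenvalue is $2(n+1)$. For $g=2$, a product of spherical harmonics of degrees $i$ and $k$ has eigenvalue
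$$n\Big(\frac{i(i+m_1-1)}{m_1}+\frac{k(k+m_2-1)}{m_2}\Big)\ge n(i+k).$$
For $g\ge3$ we need \eqref{goal}, which has been proved for $g=4$.

For $g=3,6$ the measure in Lemma \ref{comp} is proportional to $\sin^{m+1}g\theta\,d\theta$. Hence $\overline{\cot^2g\theta}=1/m$ and $\sum_j(\overline{c_j}-c_j^*)=g^2/m$. The measure is symmetric about $\theta_*$ and the $c_j$ are convex. So $\overline{c_j}\ge c_j^*$ for all $j$, and
\begin{equation}\label{c01}
\overline{c_0}=\overline{c_1}\le c_0^*+\frac{g^2}{2m},\qquad c_0^*=c_1^* .
\end{equation}

\emph{Case $g=6$.} The operator $\Delta_*$ and the space $V_1^\perp$ split into even and odd parts. By Lemmas \ref{split} and \ref{61}, only the odd functions in $V_1^\perp$ for $m=2$ remain. They lie in $V_2^\perp$, since $s,u,v$ are even.

We claim that $\overline{c_j}\le\frac53c_j^*$ for all $j$. For $j=0,1$ this follows from \eqref{c01}, since $c_0^*=8+4\sqrt3>\frac{27}2$. For $j=2,5$ we have $c_j^*=2$, and by convexity $\overline{c_j}$ is at most the mean $\frac83$ of the endpoint values. For $j=3,4$ we have $1\le c_j\le\frac43$ throughout. Lemma \ref{comp} now gives
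$$\Delta_*\ge\tfrac35\big(45-\tfrac92\big)>24=2n\qquad\text{on }V_2^\perp .$$

\emph{Case $g=3$.} This case can be read from \cite{Sol1}, but a short proof is available. Here $(c_0^*,c_1^*,c_2^*)=(4,4,1)$ and
$$c_2=1+\tan^2(\theta-\tfrac\pi6)\le1+\tfrac19\cot^23\theta.$$
Together with \eqref{c01} this gives $\overline{c_j}\le(1+\frac9{8m})c_j^*$ for all $j$. Since $9m+9-\frac9{4m}>6m(1+\frac9{8m})$, Lemma \ref{comp} shows that $\Delta_*\ge2n$ on $V_2^\perp$.

As $F$ is cubic, the left side of \eqref{Hess} lies in $V_1$. Taking $\theta=0$ and using \eqref{suv} gives $3\tau_0\equiv2u-s$ modulo $V_1$. Since $W$ is transitive on the indices,
$$3\tau_j\equiv Q[p_j,p_j]-3Q[q_j,q_j]\pmod{V_1}\qquad\text{for all }j .$$
By \eqref{LQ}, $V_2$ is invariant under each $L_j$, and for $y=y(\theta)$,
$$L_jQ[y,y]\equiv2m\langle y,q_j\rangle Q[y,q_j]+\sin^2\theta_j\Big(2Q[q_j,q_j]-\frac23Q[p_j,p_j]\Big).$$
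We have $\sum_jq_jq_j^T=\frac32\mathrm{Id}$. The sums of $\sin^4\theta_j$, $\sin^2\theta_j\cos^2\theta_j$ and $\sin^3\theta_j\cos\theta_j$ are $\frac98$, $\frac38$ and $0$. Expanding $p_j,q_j$ in the basis $y,y'$, we find $\sum_jL_jQ[y,y]\equiv(3m+2)Q[y,y]$. So $\sum_jL_j=3m+2$ on the invariant space $V_2\cap V_1^\perp$. Its elements are polynomials of degree at most two on each leaf, so $L_2\le2m+2$ there. On this space, therefore,
$$\Delta_*=4\sum_jL_j-3L_2\ge6m+2>2n .$$
This proves \eqref{goal} in the last case.
\end{proof}

\section{\textbf{The first eigenvalue of the parallel hypersurfaces}}

For $g=4$, the dihedral symmetry carries the sharp bound \eqref{goal} from the minimal hypersurface to all the others.

\begin{lem}\label{transfer}
Let $g=4$. On $V_1^\perp$ we have $\Delta_\theta\ge4m_1/\sigma^2$ if $\theta\ge\theta_*$, and $\Delta_\theta\ge4m_2/\kappa^2$ if $\theta\le\theta_*$.
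\end{lem}

\begin{proof}
By \eqref{Lap4},
$$\sigma^2\Delta_\theta=2G_\kappa+\frac{2\sigma^2}{1-\sigma}L_1+\frac{2\sigma^2}{1+\sigma}L_3 .$$
At $\theta=\theta_*$ this operator is at least $2n\sigma_*^2=4m_1$ on $V_1^\perp$, by \eqref{goal}. Let $\theta\ge\theta_*$. Then $0<\kappa\le\kappa_*$, so Lemma \ref{convex} allows us to replace $G_{\kappa_*}$ by $G_\kappa$. The coefficients of the nonnegative operators $L_1$ and $L_3$ increase with $\sigma$. This proves the first assertion. Exchanging $M_1$ and $M_2$ gives the second.
\end{proof}

\noindent\textbf{Theorem \ref{C}.} \emph{For $g=2,3,6$ we have $\lambda_1(M(\theta))=\Lambda$. For $g=4$ we have $\lambda_1(M(\theta))=\min\{\Lambda,\,4m_1/\sigma^2,\,4m_2/\kappa^2\}$.}

\begin{proof}
We know that $\Lambda$ is the least positive eigenvalue on $V_1$. For $g=2$, the hypersurface is $S^{m_1}(\sin\theta)\times S^{m_2}(\cos\theta)$, and the eigenvalues of $K_\theta$ are the first eigenvalues of the two factors. For $g=3,6$ apply Lemma \ref{split}.

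Let $g=4$, and put $a=m_1/\sigma^2$ and $b=m_2/\kappa^2$. By symmetry we may assume $\theta\ge\theta_*$, that is, $a\le b$. Lemma \ref{transfer} gives
$$\min\{\Lambda,4a\}\le\lambda_1(M(\theta))\le\Lambda.$$
It remains to show that $4a$ is an eigenvalue when $4a<\Lambda$.

Computing \eqref{K} in the standard basis of $\R^2$ gives
$$\Lambda=2(a+b)-2\sqrt{a^2\kappa^2+b^2\sigma^2}.$$
So $4a<\Lambda$ implies $(b-a)^2>a^2\kappa^2+b^2\sigma^2$, which is equivalent to
$$m_1^2\kappa^2+m_2^2\sigma^2>2m_1m_2 .$$
The left side is an affine function of $\sigma^2\in[\sigma_*^2,1]$, with endpoint values $m_1m_2$ and $m_2^2$. Hence $m_2>2m_1$. By Lemma \ref{sol}, $I_1\ne0$ and $4a$ is an eigenvalue.
\end{proof}

\begin{rem}
The proof shows that for $g=4$ and $\frac12m_1\le m_2\le2m_1$, every hypersurface of the family has $\lambda_1=\Lambda$.
\end{rem}

\section{\textbf{The first eigenvalue of the focal submanifolds}}

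\noindent\textbf{Theorem \ref{D}.} \emph{For $g=2,3,6$ we have $\lambda_1(M_1)=\dim M_1$. For $g=4$ we have $\lambda_1(M_1)=\min\{\dim M_1,4m_2\}$. This equals $\dim M_1$ exactly when $\dim M_1\ge\frac23n$, and the coordinate functions span the first eigenspace when $\dim M_1>\frac23n$. The same holds with the indices $1$ and $2$ exchanged.}

\begin{proof}
Replacing $F$ by $-F$ exchanges the focal submanifolds, so we consider only $M_1$. Let $f\ne0$ be a smooth function of mean zero on $M_1$, and put $\varphi(e)=f(e_1)$. The projection $X\to M_1$ has constant Jacobian and its fibres are unit spheres. So $\varphi$ has mean zero, and $\E_0(\varphi)=0$. By \eqref{dx},
\begin{equation}\label{limit}
\frac{\int_{M_1}|\nabla f|^2}{\int_{M_1}f^2}=\sum_{j\ne0}c_j(0)\frac{\E_j(\varphi)}{\|\varphi\|^2}=\lim_{\theta\to0}\frac{(\Delta_\theta\varphi,\varphi)}{\|\varphi\|^2}.
\end{equation}
Hence $\lambda_1(M_1)\ge\limsup_{\theta\to0}\lambda_1(M(\theta))$.

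As $\theta\to0$, the coefficient of $q_0q_0^T$ in \eqref{K} tends to infinity, while the other terms converge. The smaller eigenvalue $\Lambda$ of $K_\theta$ therefore tends to
$$\sum_{j\ne0}n_jc_j(0)\langle p_0,q_j\rangle^2=n-m_1=\dim M_1 .$$
Theorem \ref{C} now gives $\lambda_1(M_1)\ge\dim M_1$ for $g\ne4$, and $\lambda_1(M_1)\ge\min\{\dim M_1,4m_2\}$ for $g=4$.

Since $M_1$ is minimal, $\lambda_1(M_1)\le\dim M_1$. This finishes the proof for $g\ne4$. Let $g=4$, so that $\dim M_1=m_1+2m_2$. The three conditions
$$\dim M_1\le4m_2,\qquad m_1\le2m_2,\qquad \dim M_1\ge\tfrac23n$$
are equivalent, and so are their strict versions. If $m_1>2m_2$, Lemma \ref{sol} provides a nonzero form in $I_2$. Its function $u$ has mean zero and satisfies $L_0u=0$, so it descends to $M_1$. By \eqref{limit} its Rayleigh quotient there is $4m_2$. Thus $\lambda_1(M_1)=4m_2$.

Finally, let $m_1<2m_2$, and let $f$ be orthogonal to the constants and the coordinate functions of $M_1$. Its lift $\varphi$ is also orthogonal to the components of $e_2$, because $r_0$ fixes $\varphi$ and reverses $e_2$. So $\varphi\in V_1^\perp$. By Lemma \ref{transfer} and \eqref{limit}, the Rayleigh quotient of $f$ is at least $4m_2>\dim M_1$. Hence the coordinate functions span the first eigenspace.
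\end{proof}

\end{document}
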